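\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\def\Proof{\medskip\noindent {\it Proof --- \ }}
\def\cqfd{\hfill $\Box$ \bigskip}
\def\kk{{\bf k}}
\def\N{{\bf N}}
\def\Z{{\bf Z}}
\def\one{{\bf 1}}
\def\TT{{\bf T}}
\def\CC{{\cal C}}
\def\Sch{{\cal S}}
\def\St{{\rm St}}
\def\ch{{\rm ch}\,}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\Ext{{\rm Ext}}
\def\Det{{\rm det}}

\title{\bf Decomposition numbers of Schur algebras\\ and Hecke algebras in the mixed case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We prove that, over a field of any positive characteristic, the decomposition
matrix of a $v$-Schur algebra at a root of unity is an explicit submatrix of
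the decomposition matrix of a Hecke algebra of type $A$ with the same field
and the same parameter. This settles the mixed case, which was left open by
the theorems of Erdmann (for $v=1$) and Leclerc (in characteristic $0$).

More precisely, the $v$-Schur algebra is Morita equivalent to a subquotient
of the Hecke algebra. For $v^2\ne\pm1$ we also prove the corresponding
identity between graded decomposition numbers.
\end{abstract}

\section{Introduction}
\label{SECT1}

The Schur functor identifies the decomposition matrix of the Hecke algebra
$H_m(v)$ with a set of columns of the decomposition matrix of the $v$-Schur
algebra $\Sch_m(v)$ \cite{DJ}. In two cases it is known that the other columns
can be recovered from Hecke algebras of larger rank. Erdmann \cite{Erd} proved
this for $v=1$ in characteristic $p$, by means of the Frobenius endomorphism of
$GL_r$. Leclerc \cite{Le} proved it for roots of unity in characteristic $0$,
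and gave a $q$-analogue for the canonical basis of the Fock space.

The remaining case, where $v^2\ne1$ and the field has characteristic $p>0$, is
called the mixed case. It is the one which arises for finite general linear
groups in non-defining characteristic. It is stated as an open question in
\cite{Le}, and the absence of such a result is noted again by James and Mathas
\cite{JM}. We know of no later solution.

Leclerc's proof rests on Andersen's theorem that the injective modules of the
quantum group are tilting \cite{An}. In characteristic $p$ the injective modules
are infinite-dimensional, and Leclerc's formula is in fact false
(Example~\ref{EX}). The natural substitute for Andersen's theorem would be a
quantum form of Donkin's conjecture \cite{Do1}, which says that certain tilting
modules remain indecomposable over the Frobenius kernels. But that conjecture
fails for some root systems \cite{BNPS1}. For $GL_r$ it is known when
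$p\ge 2r-4$ and in a few small ranks, and is otherwise open \cite{BNPS4}, whereas
we need $p$ fixed and $r$ arbitrary. The closest results valid for all $p$
concern algebraic groups: Parshall and Scott \cite{PS} proved a stable form of
Donkin's conjecture, and Sobaje \cite{So} made it effective and deduced a
recursive method for obtaining the simple characters from the tilting characters.

In the first part of this note we settle the mixed case, for every $p$ and every
order $n$ of $v^2$. We show that Leclerc's formula becomes true if $n$ is
replaced in it by $N=np^s$, where $p^s$ exceeds the weight of the block. We then
lift this identity to a Morita equivalence. The proof compares the quantum group
$U$ with its subalgebra $u$ generated by the divided powers of order less than
$N$. We do not decide whether the relevant tilting modules are indecomposable over
$u$. We only use the fact that $u$ and $U$ have the same primitive vectors near
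the highest weight, and we show that the other weights contribute nothing to the
part of the tilting module which belongs to the Schur algebra. A comparison of the
same kind, for weight multiplicities of simple modules, appears in work of Fiebig
and Andersen (see \cite{An3}, Section~3). Our induction on weights is modelled on
the construction of cellular bases in \cite{AST}.

In the second part we extend Leclerc's $q$-analogue to the graded decomposition
numbers in characteristic $p$. Finally, in Section~\ref{SECT6} we show that his
original formula holds for $p$ above a linear bound. It follows that the rank of
the Hecke algebra can be bounded by a polynomial in $m$ which depends neither on
the field nor on $v$.

\section{Statement of results}
\label{SECT2}

Let $\kk$ be a field of characteristic $p>0$. Since decomposition numbers are not
affected by field extensions, we take it algebraically closed. Let $v\in\kk$ be a
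root of unity, and let $n\ge2$ be minimal such that $1+v^2+\cdots+v^{2(n-1)}=0$.
The case $v^2=1$ is allowed; we then take $v=1$, and $n=p$.

Fix $r\ge2$. Let $U$ be Lusztig's divided power form of $U_v(gl_r)$ over $\kk$,
and $V$ its vector representation. The Hecke algebra $H_m=H_m(v)$ acts on
$V^{\otimes m}$ on the right, and the image of $U$ in $\End(V^{\otimes m})$ is the
$v$-Schur algebra $\Sch_{m,r}=\End_{H_m}(V^{\otimes m})$. We put
$\Sch_m=\Sch_{m,m}$. We write $W(\lambda)$, $\nabla(\lambda)$, $L(\lambda)$,
$T(\lambda)$ for the Weyl, dual Weyl, simple and indecomposable tilting modules
of highest weight $\lambda$. As in \cite{Le}, we set
\[
d_{\lambda,\mu}=[W(\lambda'):L(\mu')]_{\Sch_m}\,,
\]
where the prime denotes conjugation of partitions. If $\mu$ is $n$-regular, then
$d_{\lambda,\mu}=[S(\lambda):D(\mu)]$, where $S(\lambda)$ and $D(\mu)$ are the
Specht and simple $H_m$-modules of Dipper and James.

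Partitions with at most $r$ parts are regarded as elements of $\Z^r$. Let
$\rho=(r-1,\ldots,1,0)$ and $\one=(1,\ldots,1)$, and let $w_0$ reverse the order
of the coordinates. Given $s\ge0$, put
\[
N=np^s,\qquad M=m+(N-1)r(r-1)\,,
\]
and for partitions $\lambda,\mu$ of $m$ with at most $r$ parts define
\begin{equation}\label{DEF}
\widetilde\lambda=\lambda+(N-1)(r-1)\one\,,\qquad
\widehat\mu=2(N-1)\rho+w_0\mu\,.
\end{equation}
The $n$-weight of a partition is the number of rim $n$-hooks which must be removed
to reach its $n$-core.

\begin{theorem}\label{TH1}
Let $\lambda,\mu$ be partitions of $m$ with at most $r$ parts, and suppose that the
$n$-weight of $\mu$ is less than $p^s$. Then $\widehat\mu$ is a partition of $M$
with distinct parts, and
\begin{equation}\label{MAIN}
d_{\lambda',\mu'}=d_{\widetilde\lambda,\widehat\mu}
=[S(\widetilde\lambda):D(\widehat\mu)]\,.
\end{equation}
\end{theorem}
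If $N>m$, the hypothesis holds for all $\mu$. Taking $r=m$, we then find the whole
decomposition matrix of $\Sch_m$ inside that of $H_M$.

Let $B$ be the set of partitions of $m$ with at most $r$ parts and a given
$n$-core. Their common $n$-weight is called the weight of $B$. Let $\Sch_B$ be the
corresponding direct factor of $\Sch_{m,r}$.

\begin{theorem}\label{TH2}
Suppose that the weight of $B$ is less than $p^s$. There exist an idempotent
$f\in H_M$ and an ideal $J$ of $fH_Mf$ such that $\Sch_B$ is Morita equivalent to
$fH_Mf/J$. The equivalence can be chosen so that
\[
\nabla(\lambda)\longmapsto S(\widetilde\lambda)f\,,\qquad
L(\lambda)\longmapsto D(\widehat\lambda)f\qquad(\lambda\in B)\,.
\]
In particular, if $N>m$ then $\Sch_{m,r}$ is Morita equivalent to a subquotient
of $H_M$.
\end{theorem}

Brundan and Kleshchev \cite{BK1} have defined a $\Z$-grading on $H_m$, which was
extended to $\Sch_m$ by Ariki \cite{Ar} and Stroppel--Webster \cite{SW}. Let
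\[
d_{\lambda,\mu}(q)=\sum_{j\in\Z}\,[W(\lambda'):L(\mu')\langle j\rangle]\,q^j
\]
be the graded decomposition numbers over $\kk$, normalized as in
Section~\ref{SECT5}. Their analogues $d^0_{\lambda,\mu}(q)$ in characteristic $0$
are the coefficients of the canonical basis of \cite{LT}. Let $c(\mu)$ be the
number of pairs $i<j\le r$ with $\mu_i-i\not\equiv\mu_j-j \pmod n$. This is the
integer denoted by $\ell-\ell_\mu$ in \cite{Le}.

\begin{theorem}\label{TH3}
Suppose that $v^2\ne\pm1$. Under the hypotheses of Theorem~\ref{TH1},
\begin{equation}
d_{\lambda',\mu'}(q)=q^{c(\mu)}\,d_{\widetilde\lambda,\widehat\mu}(q^{-1})\,.
\end{equation}
\end{theorem}

For comparison and for later use we recall Theorems 1 and 2 of \cite{Le}. Write
$\mu=\mu^{(0)}+n\mu^{(1)}$ with $\mu^{(0)}$ an $n$-restricted partition, and put
\[
\overline\lambda=\lambda+(n-1)(r-1)\one\,,\qquad
\check\mu=2(n-1)\rho+w_0\mu^{(0)}+n\mu^{(1)}.
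\]
Then $\check\mu$ is $n$-regular, and in characteristic $0$ one has
\begin{equation}\label{LEC}
d^0_{\lambda',\mu'}=d^0_{\overline\lambda,\check\mu}\,,\qquad
d^0_{\lambda',\mu'}(q)=q^{c(\mu)}\,d^0_{\overline\lambda,\check\mu}(q^{-1})\,.
\end{equation}

\begin{example}\label{EX}{\rm
Let $r=2$, $\lambda=(np)$ and $\mu=(np-n,n)$. The symmetric power
$\nabla(\lambda)$ contains the Frobenius twist of the classical $p$th symmetric
power, so $d_{\lambda',\mu'}\ne0$. But $\check\mu=(np+n-2,n)$ does not dominate
$\overline\lambda=(np+n-1,n-1)$, so $d_{\overline\lambda,\check\mu}=0$. Thus
(\ref{LEC}) fails over $\kk$ for every pair $(n,p)$.

Take for instance $n=2$, $p=3$ and $\mu=(4,2)$, of weight $3$. For
$\lambda=(6),(5,1),(4,2),(3,3)$ we have $d_{\lambda',\mu'}=1,1,1,0$.
Theorem~\ref{TH1} applies with $N=18$ and $M=40$, and says that these are the
multiplicities of $D(36,4)$ in
\[
S(23,17),\quad S(22,18),\quad S(21,19),\quad S(20,20)\,.
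\]

Finally, (\ref{MAIN}) does not extend to weight equal to $p^s$. Indeed, if $r=2$
and $\lambda=\mu=(N)$, then $\widehat\mu=(2N-2,N)$ does not dominate
$\widetilde\lambda=(2N-1,N-1)$.
}
\end{example}

\section{Proof of Theorem~1}
\label{SECT3}

All modules are finite-dimensional and graded by weights in $\Z^r$. We denote by
$\alpha_1,\ldots,\alpha_{r-1}$ the simple roots, by $\le$ the dominance order, and
by $U=U^-U^0U^+$ the triangular decomposition. The contravariant dual of $X$ is
written $X^\circ$, so that $\nabla(\beta)=W(\beta)^\circ$. We write $X^*$ for the
left or right dual given by the antipode, whichever an adjunction requires. A
weight vector is {\em primitive} if it is killed by all $E_i^{(a)}$ with $a>0$.

We shall use the following standard facts. They hold for every $p$ and every $n$
(see \cite{Do}, Chapters 3 and 4, \cite{DPS} and \cite{An2}).
\begin{enumerate}
\item[(F1)] For $\beta$ dominant, $\Hom_U(W(\beta),X)$ is the space of primitive
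vectors in $X_\beta$. The annihilator in $U^-$ of the generator of $W(\beta)$ is
the left ideal generated by the $F_i^{(a)}$ with $a>\beta_i-\beta_{i+1}$.
\item[(F2)] One has $\Ext^1_U(W(\beta),\nabla(\gamma))=0$. Tilting modules are
determined by their characters, and are closed under tensor products and direct
summands. The module $T(\beta)\cong T(\beta)^\circ$ contains $W(\beta)$, and the
quotient has a Weyl filtration.
\item[(F3)] If $[W(\beta):L(\gamma)]\ne0$, then $\gamma\le\beta$ and $\gamma+\rho$
is congruent modulo $n$ to a permutation of $\beta+\rho$. For partitions of the
same integer, the last condition means that they have the same $n$-core.
\item[(F4)] If $\beta$ is $n$-restricted and $\kappa$ is dominant, then
$\ch L(\beta+n\kappa)$ is the product of $\ch L(\beta)$ and the character of the
simple $GL_r(\kk)$-module of highest weight $\kappa$, evaluated at
$x_1^n,\ldots,x_r^n$.
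\item[(F5)] For partitions $\beta,\gamma$ of the same integer with at most $r$
parts,
\[
[W(\beta):L(\gamma)]=d_{\beta',\gamma'}\,,\qquad
\dim\Hom_U(W(\beta),T(\gamma))=d_{\beta,\gamma}\,.
\]
(For the second formula see \cite{DPS}, Proposition~8.2.)
\end{enumerate}

Let $u^+$ and $u^-$ be the subalgebras generated respectively by the $E_i^{(a)}$
and by the $F_i^{(a)}$ with $a<N$. The formulas for commutators and coproducts of
divided powers show that $u=u^-U^0u^+$ is a Hopf subalgebra of $U$. Contravariant
duality makes sense for $u$-modules. A weight vector is {\em $u$-primitive} if it
is killed by the $E_i^{(a)}$ with $0<a<N$. Put
\[
\sigma=(N-1)\rho\,,\qquad \eta=\sigma-w_0\sigma\,,\qquad \St=W(\sigma)\,,
\]
and let $z$ be a highest weight vector of $\St$. With this notation (\ref{DEF})
reads
\begin{equation}\label{DEF2}
\widetilde\lambda=\lambda+\sigma+w_0\sigma\,,\qquad
\widehat\mu=2\sigma+w_0\mu=w_0\widetilde\mu+\eta\,.
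\end{equation}

The next two lemmas are analogues of classical results on Frobenius kernels
(\cite{Ja}, II.3 and II.9--11; see \cite{Do}, Chapter~3, for $N=n$). We give
proofs, so that no restriction on $n$ or $p$ is needed. A dominant weight $\beta$
is called $N$-restricted if $\beta_i-\beta_{i+1}<N$ for all $i<r$.

\begin{lemma}\label{L1}
{\rm (i)} If $\beta$ is $N$-restricted, then $L(\beta)$ is a simple $u$-module.

{\rm (ii)} The module $\St$ is simple, and $x\mapsto xz$ is a bijection from $u^-$
to $\St$.
\end{lemma}
\Proof
(i) If $|i-j|=1$, the PBW basis in type $A_2$ gives a relation
\[
F_i^{(a)}F_j^{(c)}=\sum_{0\le t\le\min(a,c)}x_t\,F_i^{(a-t)},
\]
where $x_t\in U^-$ has weight $-t\alpha_i-c\alpha_j$. For $c<N$ this weight forces
$x_t\in u^-$. If $|i-j|\ne1$ the two divided powers commute. It follows that
$F_i^{(a)}u^-\subset\sum_b u^-F_i^{(b)}$. The highest weight vector $y$ of
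$L(\beta)$ is killed by the $F_i^{(b)}$ with $b\ge N$. Hence $u^-y$ is stable under
$U^-$, and is equal to $L(\beta)$. A $u$-primitive vector of weight other than
$\beta$ is orthogonal to $u^-y$ for the contravariant form, so it is zero.
Therefore every non-zero $u$-submodule contains $y$.

(ii) The partition $(n-1)\rho$ is an $n$-core, so its Weyl module is simple by
(F3). The Weyl module of $GL_r(\kk)$ with highest weight $(p^s-1)\rho$ is simple
too (\cite{Ja}, II.3.18). By (F4) and Weyl's formula,
\begin{equation}\label{CHST}
\ch L(\sigma)=\prod_{i<j}\frac{x_i^N-x_j^N}{x_i-x_j}=\ch\St\,.
\end{equation}
Thus $\St$ is simple, for every value of $s$, and $\St=u^-z$ by (i).

Let $x\in u^-$ be a weight vector with $xz=0$. Put $N'=Np^t$, and let $z'$ be a
highest weight vector of $L((N'-N)\rho)$. For $0<a<N$, the $v$-analogue of Lucas'
theorem gives
\[
E_i^{(a)}F_i^{(a)}z'=\begin{bmatrix}N'-N\\ a\end{bmatrix}z'=0\,.
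\]
So $F_i^{(a)}z'$ is isotropic for the contravariant form. As it spans its weight
space, it is zero. Consequently $x(z\otimes z')$ is a multiple of $xz\otimes z'$,
and vanishes. But $z\otimes z'$ generates a copy of the simple module
$W((N'-1)\rho)$. Taking $t$ large, we get $x=0$ from (F1).
\cqfd

By Lemma~\ref{L1}, the weights of $u^-$ lie between $-\eta$ and $0$, and the weight
space for $-\eta$ is a line, spanned by an element $\Lambda$. Since $\St$ is simple
over $u$, its only vectors killed by all the $F_i^{(a)}$ with $0<a<N$ are those of
lowest weight. Hence every non-zero graded left ideal of $u^-$ contains $\Lambda$.

For $\beta\in\Z^r$, let $Z(\beta)=u\otimes_{U^0u^+}\kk_\beta$ be the universal
$u$-module generated by a $u$-primitive vector of weight $\beta$. It is free of
rank one over $u^-$, and $Z(\sigma)=\St$. By the preceding remark,
\begin{equation}\label{SOC}
\mbox{$Z(\beta)$ has a simple socle, whose lowest weight is $\beta-\eta$.}
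\end{equation}
As usual, the triangular decomposition implies that a simple $u$-module is
determined by its highest weight, and also by its lowest weight.

\begin{lemma}\label{L2}
A $u$-module $Q$ is projective if and only if it is injective, if and only if it is
a summand of $\St\otimes X$ for some $u$-module $X$. In this case $Q$ is free over
$u^-$, and a non-zero vector of maximal weight $\beta$ in $Q$ generates a submodule
isomorphic to $Z(\beta)$.
\end{lemma}
\Proof
Consider an exact sequence $0\to L\to Y\to\St\to0$ of $u$-modules, with $L$ simple
of highest weight $\beta$. If $\beta\not>\sigma$, a lift of $z$ to $Y_\sigma$ is
$u$-primitive, and the sequence splits because $\St=Z(\sigma)$. If $\beta>\sigma$,
all weights of $L$ are $\ge\beta-\eta>w_0\sigma$. We may then lift the lowest weight
vector of $\St$ and argue in the same way, with the $E$'s and $F$'s exchanged. So
$\St$ is projective, and it is injective since $\St^\circ\cong\St$.

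By adjunction, $\St\otimes X$ is projective and injective. Any $Q$ is a quotient of
$\St\otimes\St^*\otimes Q$, so a projective module is a summand of some
$\St\otimes X$ and is injective. By duality, injective modules are projective.

If $x\in u^-$ and $y\in X$ are weight vectors, then $x(z\otimes y)$ is a non-zero
multiple of $xz\otimes y$ plus terms whose second factor has lower weight. By
Lemma~\ref{L1}, $\St\otimes X$ is therefore free over $u^-$. The algebra $u^-$ is
local, so the summands of $\St\otimes X$ are free as well. In a free module, a
non-zero vector of maximal weight belongs to a basis, which gives the last
assertion.
\cqfd

From now on we fix a set $B$ as in Section~\ref{SECT2}, of weight $w<p^s$. Each of
its elements is obtained by adding $nw$ boxes to the same $n$-core, whose
consecutive parts differ by at most $n-1$. Since $nw+n-1<N$, we see that
\begin{enumerate}
\item[(B1)] every $\mu\in B$ is $N$-restricted;
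\item[(B2)] for $\lambda,\mu\in B$, the coefficients of $\lambda-\mu$ on the simple
roots are less than $N$ in absolute value, and so are those of
$\widehat\lambda-\widehat\mu=w_0(\lambda-\mu)$.
\end{enumerate}
By (B1), the weight $\sigma+w_0\mu$ is dominant. Hence $\widehat\mu$ has distinct
parts, and $T(\widehat\mu)$ is a summand of $\St\otimes T(\sigma+w_0\mu)$. By
Lemma~\ref{L2}, the tilting module
\[
\TT=\bigoplus_{\mu\in B}T(\widehat\mu)
\]
is projective and injective over $u$. Property (B2) will be used through the
following remark, which is clear from the definitions.
\begin{enumerate}
\item[$(*)$] If $X$ is a $U$-module with $X_{\beta+a\alpha_i}=0$ for all $i$ and all
$a\ge N$, then every $u$-primitive vector of weight $\beta$ in $X$ or in $X^\circ$
is primitive.
\end{enumerate}

Let $\CC$ be the category of $U$-modules $\Det^{(N-1)(r-1)}\otimes X$, where $X$ is
an $\Sch_B$-module. Its simple objects are the $L(\widetilde\lambda)$ with
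$\lambda\in B$, and they remain simple over $u$ by Lemma~\ref{L1}. Let $I_\mu$ be the
largest submodule of $T(\widehat\mu)$ which belongs to $\CC$, and put
$I=\bigoplus_{\mu\in B}I_\mu$. For $X$ in $\CC$ we have
$\Hom_U(X,T(\widehat\mu))=\Hom_U(X,I_\mu)$.

\begin{proposition}\label{P1}
For $X$ in $\CC$, every $u$-homomorphism $X\to\TT$ is a $U$-homomorphism. The module
$I_\mu$ is injective in $\CC$ and contains $L(\widetilde\mu)$.
\end{proposition}
\Proof
For the first assertion we may replace $\TT$ by $\St\otimes T(\gamma)$, where
$\gamma=\sigma+w_0\mu$ and $\mu\in B$. Put $Y=X\otimes T(\gamma)^*$. By adjunction, we
have to show that every $u$-homomorphism $g:Y\to\St$ is $U$-linear. By (\ref{DEF2}),
each weight of $Y$ is
\[
\le\widetilde\lambda-w_0\gamma=\sigma+(\lambda-\mu)
\]
for some $\lambda\in B$. So (B2) and $(*)$ show that the image of $z$ under the dual
map $g^\circ:\St\to Y^\circ$ is primitive. By (F1), some $U$-homomorphism
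$\St\to Y^\circ$ agrees with $g^\circ$ on $z$. It is equal to $g^\circ$, since
$\St=u^-z$.

As $T(\widehat\mu)$ is injective over $u$, it follows that
$\Hom_U(-,T(\widehat\mu))$ is exact on $\CC$, that is, $I_\mu$ is injective in
$\CC$. By Lemma~\ref{L2}, $T(\widehat\mu)$ contains $Z(\widehat\mu)$. By (\ref{SOC}) and
(\ref{DEF2}), the socle of $Z(\widehat\mu)$ has lowest weight $w_0\widetilde\mu$, so
it is isomorphic to $L(\widetilde\mu)$. The resulting embedding of
$L(\widetilde\mu)$ in $T(\widehat\mu)$ is $U$-linear by the first assertion.
\cqfd

It remains to show that $I_\mu$ is indecomposable. The next proposition takes the
place of Donkin's conjecture.

\begin{proposition}\label{P2}
The restriction map $\End_U(\TT)\to\End_U(I)$ is surjective.
\end{proposition}
\Proof
Let $A$ be the subspace of $\End_u(\TT)$ spanned by the $U$-linear maps and the maps
which vanish on $I$. Since $\TT$ is injective over $u$, every endomorphism of $I$
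extends to an element of $\End_u(\TT)$. It is therefore enough to prove that
$A=\End_u(\TT)$.

Let $y\in\TT_\beta$ and $\xi\in(\TT^\circ)_\beta$ be $u$-primitive vectors of the same
weight $\beta$. We regard $\xi$ as a linear form on $\TT_\beta$. We claim that there
exists $\theta\in A$ such that
\begin{equation}\label{THETA}
\theta(x)=\xi(x)\,y\quad(x\in\TT_\beta)\,,\qquad
\theta(\TT_\gamma)=0\quad(\gamma\not\le\beta)\,.
\end{equation}
We shall choose a module $Q$ whose weights are all $\le\beta$, with $Q_\beta$ spanned
by a single vector $t$. Let $t^\circ\in(Q^\circ)_\beta$ be the dual vector. We shall
then find homomorphisms
\[
g:Q\to\TT,\quad g(t)=y\,,\qquad h:Q^\circ\to\TT^\circ,\quad h(t^\circ)=\xi\,.
\]
The composite $\theta=g\circ h^\circ$ satisfies (\ref{THETA}), and we have to check
that it lies in $A$. There are two cases.

Suppose first that $\beta=\widehat\nu$ with $\nu\in B$, and take $Q=T(\beta)$. Each
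weight of $\TT$ is $\le\widehat\mu$ for some $\mu\in B$. By (B2) and $(*)$, the vectors
$y$ and $\xi$ are primitive. They define $U$-homomorphisms from $W(\beta)$ to the
tilting modules $\TT$ and $\TT^\circ$, and by (F2) these extend to $Q$ and $Q^\circ$.
In this case $\theta$ is $U$-linear.

Suppose next that $\beta$ is not of this form. Decompose the $u$-module
$\St\otimes Z(\beta-\sigma)$ into indecomposables, and let $Q$ be the summand
containing the weight $\beta$. By Lemma~\ref{L2}, $t$ and $t^\circ$ generate copies of
$Z(\beta)$ in $Q$ and $Q^\circ$. The maps on these copies defined by $y$ and $\xi$
extend to $u$-homomorphisms $g$ and $h$, because $\TT$ and $\TT^\circ$ are injective
over $u$. Now $Q$ is an indecomposable injective $u$-module, so it has the same socle
as $Z(\beta)$. This socle has lowest weight $\beta-\eta$, which by (\ref{DEF2}) differs
from $w_0\widetilde\nu$ for all $\nu\in B$. It is thus not a $u$-composition factor of
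$I$. Hence $\Hom_u(I,Q)=0$, and $\theta$ vanishes on $I$. The claim is proved.

Number the weights of $\TT$ as $\beta^1,\beta^2,\ldots$ in such a way that
$\beta^j<\beta^k$ implies $j<k$. Let $\varphi\in\End_u(\TT)$ be non-zero. We show that
$\varphi\in A$ by induction on the largest $k$ such that $\varphi$ is non-zero on the
weight space of $\beta=\beta^k$. Since $\varphi$ kills the weight spaces above $\beta$,
we have for $0<a<N$
\[
E_i^{(a)}\varphi(\TT_\beta)=0\,,\qquad
\varphi(F_i^{(a)}\TT_{\beta+a\alpha_i})=0\,.
\]
So the restriction of $\varphi$ to $\TT_\beta$ is a sum of maps $x\mapsto\xi_j(x)y_j$
with $y_j$ and $\xi_j$ both $u$-primitive. Let $\theta_j\in A$ be the corresponding
maps (\ref{THETA}). Then $\varphi-\sum_j\theta_j$ vanishes on the weight spaces of
$\beta^k,\beta^{k+1},\ldots$, and it belongs to $A$ by induction.
\cqfd

By Proposition~\ref{P2}, $\End_U(I_\mu)$ is a quotient of the local algebra
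$\End_U(T(\widehat\mu))$. Together with Proposition~\ref{P1}, this shows that $I_\mu$
is the injective hull of $L(\widetilde\mu)$ in $\CC$. Hence
\begin{equation}\label{MULT}
\dim\Hom_U(X,T(\widehat\mu))=[X:L(\widetilde\mu)]\qquad(X\in\CC,\ \mu\in B)\,.
\end{equation}
Taking $X=W(\widetilde\lambda)$ and using (F5), we obtain (\ref{MAIN}) for
$\lambda,\mu\in B$. In particular $d_{\widetilde\mu,\widehat\mu}=1$, so
$\widetilde\mu$ and $\widehat\mu$ have the same $n$-core. If $\lambda\notin B$, then
$\widetilde\lambda$ and $\widetilde\mu$ have different $n$-cores, and both sides of
(\ref{MAIN}) vanish by (F3). This completes the proof of Theorem~\ref{TH1}.

\section{Proof of Theorem~2}
\label{SECT4}

We need two more known results. First, every $U$-endomorphism of $V^{\otimes M}$ is
given by an element of $H_M$ (\cite{DPS}, Section~6). Secondly, for a partition $\beta$
of $M$ with at most $r$ parts, the primitive vectors of weight $\beta$ in
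$V^{\otimes M}$ form the Specht module:
\begin{equation}\label{SPECHT}
\Hom_U(W(\beta),V^{\otimes M})\cong S(\beta)\,.
\end{equation}
This is the kernel intersection theorem of \cite{DJ1}.

Choose orthogonal primitive idempotents $f_\mu\in H_M$, for $\mu\in B$, such that
$D(\widehat\mu)f_\mu\ne0$, and let $f$ be their sum. The module $V^{\otimes M}f_\mu$ is
tilting, and by (\ref{SPECHT})
\[
\dim\Hom_U(W(\beta),V^{\otimes M}f_\mu)=\dim S(\beta)f_\mu=d_{\beta,\widehat\mu}\,.
\]
By (F2) and (F5) it is isomorphic to $T(\widehat\mu)$, so we can identify
$V^{\otimes M}f$ with $\TT$. Using Proposition~\ref{P2}, we get surjective
homomorphisms
\[
(fH_Mf)^{\rm op}\longrightarrow\End_U(\TT)\longrightarrow\End_U(I)\,.
\]
Let $J$ be the kernel of the composite. Since $I$ is an injective cogenerator of
$\CC$, the functor
\[
X\longmapsto\Hom_U(X,I)=\Hom_U(X,V^{\otimes M})f
\]
is a duality between $\CC$ and the category of right $fH_Mf/J$-modules. It sends
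$W(\widetilde\lambda)$ to $S(\widetilde\lambda)f$. It sends $L(\widetilde\lambda)$ to a
simple module which is not killed by $f_\lambda$, hence to $D(\widehat\lambda)f$.
Composing with $X\mapsto\Det^{(N-1)(r-1)}\otimes X^\circ$, we obtain the required
equivalence.

Finally, let $N>m$. Then every $B$ has weight less than $p^s$. By the end of
Section~\ref{SECT3}, the idempotents $f$ attached to different sets $B$ lie in
different blocks of $H_M$. Adding them gives the last assertion of Theorem~\ref{TH2}.

\section{Proof of Theorem~3}
\label{SECT5}

In this section $v^2\ne\pm1$, so that $n\ge3$. We begin with the properties of the
gradings that will be used. We write $\dim_q$ for the graded dimension.
\begin{enumerate}
\item[(G1)] Let $T_j$ be the standard generators of $H_k$, and $X_1=1,X_2,\ldots,X_k$
its Jucys--Murphy elements. For ${\bf i}\in(\Z/n\Z)^k$, let $e({\bf i})$ be the
projector on the generalized eigenspace where $X_j$ has eigenvalue $v^{2i_j}$. The
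grading of \cite{BK1} has homogeneous generators $e({\bf i})$, $y_je({\bf i})$ and
$\psi_je({\bf i})$. Their degrees are $0$, $2$ and a function of $i_j-i_{j+1}$. The last
two are given by formulas in $T_j,X_j,X_{j+1}$ which depend only on $i_j$ and $i_{j+1}$.
These formulas change only by non-zero scalars if all the $X_j$ are multiplied by $v^2$
and all the $i_j$ are increased by $1$ (\cite{BK1}, Section~4).
\item[(G2)] The indecomposable summands of the $H_k$-module $V^{\otimes k}$ are
gradable. Thus $\Sch_{k,r}$ is a graded algebra, and $V^{\otimes k}$ a graded bimodule
with graded weight spaces. Up to graded Morita equivalence, $\Sch_{k,r}$ is a graded
cellular algebra whose cell modules are the Weyl modules (\cite{SW}, Theorems A and B).
We grade $W(\lambda)$ as a cell module and $L(\lambda)$ as its head. The matrix $D$ of
graded multiplicities is unitriangular, with entries $d_{\lambda',\mu'}(q)$, and the
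graded Cartan matrix is $D^tD$ (\cite{HM}, Theorem~2.17).
\item[(G3)] For $\gamma$ $n$-regular, the $d_{\beta,\gamma}(q)$ are the graded
decomposition numbers of $H_k$. If $\gamma$ has $n$-weight $b$ and Mullineux conjugate
$\gamma^\diamond$, the duality of graded Specht modules (\cite{KMR}, Sections 7 and 8)
gives
\begin{equation}\label{MULL}
d_{\beta',\gamma^\diamond}(q)=q^{b}\,d_{\beta,\gamma}(q^{-1})\,.
\end{equation}
Moreover, by \cite{BK2}, Theorem~5.17,
\begin{equation}\label{ADJ}
d_{\beta,\gamma}(q)=\sum_{\delta}d^0_{\beta,\delta}(q)\,a_{\delta,\gamma}(q)\,,
\end{equation}
where $\delta$ runs over the $n$-regular partitions,
$a_{\delta,\gamma}(q)=a_{\delta,\gamma}(q^{-1})\in\N[q,q^{-1}]$, and
$a_{\gamma,\gamma}(q)=1$.
\end{enumerate}
Some references work with signed permutation modules. This twists the grading of $H_k$
by the sign automorphism, and does not affect the arguments below.

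We first need a graded form of the rule for removing a full column. In characteristic
$0$ it is contained in \cite{CMT}; a related factorization over arbitrary fields is
proved in \cite{BS}.

\begin{lemma}\label{COL}
For partitions $\lambda,\mu$ of $k$ with at most $r$ parts,
\[
d_{(\lambda+\one)',(\mu+\one)'}(q)=d_{\lambda',\mu'}(q)\,.
\]
\end{lemma}
\Proof
Let $D^+$ and $D$ be the matrices formed by the two sides. Let $\Sch^+$ be the graded
quotient of $\Sch_{r+k,r}$ by the cell ideal attached to the partitions with fewer than
$r$ parts. Its graded decomposition matrix is $D^+$, and its modules are the
$\Det\otimes X$, where $X$ is an $\Sch_{k,r}$-module. Let $P(\lambda)$ and $P^+(\lambda)$
be the graded projective covers of $L(\lambda)$ over $\Sch_{k,r}$ and of
$L(\lambda+\one)$ over $\Sch^+$. As ungraded modules,
$P^+(\lambda)\cong\Det\otimes P(\lambda)$.

Since $v^2\ne-1$, the subspace of $V^{\otimes(r+k)}$ on which $H_r$ acts by the sign
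character is $\Det\otimes V^{\otimes k}$. It is a graded subspace, because the maximal
ideals of $H_r$ are homogeneous. On this subspace $T_{r+j}$ acts as $1\otimes T_j$. The
element $X_{r+1}$ acts as $v^2$, since $\Det\otimes V=W(2,1^{r-1})$ and the new box has
content $1$. Hence $X_{r+j}$ acts as $v^2(1\otimes X_j)$. By (G1),
$\Det\otimes V^{\otimes k}$ is a graded $(\Sch^+,H_k)$-bimodule.

It follows that
\[
\Hom_U(P(\lambda),V^{\otimes k})\quad\mbox{and}\quad
\Hom_U(P^+(\lambda),\Det\otimes V^{\otimes k})
\]
are graded lifts of the same $H_k$-module. As $\Sch_{k,r}=\End_{H_k}(V^{\otimes k})$, the
functor $\Hom_U(-,V^{\otimes k})$ is fully faithful on projective modules. This
$H_k$-module is therefore indecomposable, and its two lifts differ by a shift of the
grading. Using full faithfulness again, we see that the graded Cartan matrices $C=D^tD$
and $C^+=(D^+)^tD^+$ satisfy
\[
C^+_{\lambda,\mu}=q^{b_\lambda-b_\mu}\,C_{\lambda,\mu}
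\]
for some integers $b_\lambda$. Both matrices are symmetric, so $b_\lambda=b_\mu$ whenever
$C_{\lambda,\mu}\ne0$. Thus $C^+=C$. A unitriangular matrix $D$ is determined by $D^tD$,
whence $D^+=D$.
\cqfd

\begin{proposition}\label{P3}
Let $\mu\in B$. There is an integer $c$ such that
$d_{\widetilde\lambda,\widehat\mu}(q)=q^c\,d_{\lambda',\mu'}(q^{-1})$ for all
$\lambda\in B$.
\end{proposition}
\Proof
Put $\gamma=\widehat\mu$, and consider first the tilting module $T(\gamma)$ of $\Sch_M$.
As in Section~\ref{SECT4} it is a summand of tensor space, which is an injective
$\Sch_M$-module. By (F5) and (\ref{MULL}) at $q=1$, it is the injective hull of
$L((\gamma^\diamond)')$. It therefore has a graded lift with
$\dim_q\Hom(W(\beta),T(\gamma))=d_{\beta',\gamma^\diamond}(q^{-1})$. After a shift,
(\ref{MULL}) gives
\begin{equation}\label{GRT}
\dim_q\Hom(W(\beta),T(\gamma))=d_{\beta,\gamma}(q)\,.
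\end{equation}
The passage from $\Sch_M$ to $\Sch_{M,r}$ is a truncation by a homogeneous idempotent.
For partitions with at most $r$ parts it preserves Weyl modules, indecomposable tilting
modules and spaces of primitive vectors (\cite{Do}, 4.2). So (\ref{GRT}) holds over
$\Sch_{M,r}$.

The functor $\Hom_U(-,T(\gamma))$ is exact on $\CC$. By (\ref{MULT}) it kills
$L(\widetilde\nu)$ for $\nu\ne\mu$, and sends $L(\widetilde\mu)$ to a line, of degree $c$
say. Applying it to a graded composition series of $W(\widetilde\lambda)$, we get
\[
d_{\widetilde\lambda,\widehat\mu}(q)
=q^c\,d_{\widetilde\lambda',\widetilde\mu'}(q^{-1})\,.
\]
We conclude by using Lemma~\ref{COL} repeatedly.
\cqfd

\begin{lemma}\label{DEG}
For $\mu\in B$ we have $d_{\widetilde\mu,\widehat\mu}(q)=q^{c(\mu)}$.
\end{lemma}
\Proof
Since $d_{\widetilde\mu,\widehat\mu}(1)=1$, exactly one $\delta$ contributes to
(\ref{ADJ}) for $\beta=\widetilde\mu$ and $\gamma=\widehat\mu$. The coefficient
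$a_{\delta,\widehat\mu}(q)$ is then a power of $q$ invariant under $q\mapsto q^{-1}$, so
$d_{\widetilde\mu,\widehat\mu}(q)=d^0_{\widetilde\mu,\delta}(q)$. We have to identify
$\delta$.

We use a superscript $0$ for modules in characteristic $0$. By Andersen's theorem, in the
form given in \cite{Le}, Section~3, the module $\St^0=W^0((n-1)\rho)$ is injective, and the
injective hull of $L^0(\overline\kappa)$ is $T^0(\check\kappa)$ for every partition
$\kappa$ with at most $r$ parts.

By Lemma~\ref{L2}, $\ch T(\widehat\mu)$ is divisible by $\ch\St$, hence by $\ch\St^0$ in
view of (\ref{CHST}). It is therefore an integral combination of characters of modules
$\St^0\otimes T^0(\beta)$, which are both tilting and injective. On the other hand, (F5)
and (\ref{ADJ}) show that $\ch T^0(\delta)$ occurs in the expansion of $\ch T(\widehat\mu)$
on the indecomposable tilting characters of characteristic $0$. Hence $T^0(\delta)$ is
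injective. Let $L^0(\tau)$ be its socle, so that
$d^0_{\beta,\delta}=[W^0(\beta):L^0(\tau)]$.

Since $d^0_{\widetilde\mu,\delta}\ne0$, we have $\tau=\widetilde\nu$ for a partition
$\nu\le\mu$. Then, by Theorem~\ref{TH1} and (\ref{ADJ}),
\[
d_{\nu',\mu'}=d_{\widetilde\nu,\widehat\mu}\ge d^0_{\widetilde\nu,\delta}=1\,,
\]
which forces $\nu=\mu$. Put $\kappa=\mu+(N-n)(r-1)\one$. We have
$\tau=\widetilde\mu=\overline\kappa$, so $\delta=\check\kappa$. Now (\ref{LEC}) gives
$d^0_{\overline\kappa,\check\kappa}(q)=q^{c(\kappa)}=q^{c(\mu)}$.
\cqfd

By Lemma~\ref{DEG}, the integer $c$ of Proposition~\ref{P3} is $c(\mu)$. This proves
Theorem~\ref{TH3} for $\lambda\in B$. For $\lambda\notin B$ both sides are zero.

\section{Leclerc's formula in large characteristic}
\label{SECT6}

We return to an arbitrary root of unity $v$. For a block of positive weight, the rank $M$
in Theorem~\ref{TH1} grows with $p$. This can be avoided, because for large $p$ the first
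formula of (\ref{LEC}) holds without change. The proof adapts the usual argument with
truncated categories for algebraic groups (compare \cite{Ja}, II.11.11, and \cite{So},
Section~3).

\begin{proposition}\label{P4}
If $p\ge 2r-2+m/n$, then $d_{\lambda',\mu'}=d_{\overline\lambda,\check\mu}$ for all
partitions $\lambda,\mu$ of $m$ with at most $r$ parts.
\end{proposition}
\Proof
We take $s=0$, so that $\sigma=(n-1)\rho$. Let $\pi$ be the set of partitions $\beta$ of $M$
with at most $r$ parts and $\beta_1\le2\sigma_1+m$. It is closed downwards among dominant
weights, and it contains all the $\overline\lambda$ and $\check\mu$. The weight
$\gamma=\check\mu-\sigma$ is a partition, and $T(\check\mu)$ is a summand of
$\St\otimes T(\gamma)$.

Suppose that $\Ext^1_U(L(\beta),T(\check\mu))\ne0$ for some $\beta\in\pi$. By adjunction,
$\Ext^1_U(L(\tau),\St)\ne0$ for a composition factor $L(\tau)$ of
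$L(\beta)\otimes T(\gamma)^*$, and we have $\tau_1\le\beta_1$. Since $\St=\nabla(\sigma)$, it
follows from (F2) that $\St$ is a quotient of the radical of $W(\tau)$. By (F3),
$\tau=\sigma+n\kappa$, where $\kappa$ is a non-zero dominant weight with sum $0$. By Weyl's
formula and (F4), $[W(\tau):\St]$ is the multiplicity of the trivial module in the Weyl module
of $GL_r(\kk)$ with highest weight $\kappa$. The linkage principle for $GL_r(\kk)$ then shows
that $\kappa_1+r-1$ is congruent modulo $p$ to one of $0,\ldots,r-1$. As $\kappa_1>0$, we get
$\kappa_1\ge p-r+1$, and
\[
\tau_1\ge\sigma_1+n(r-1)+m>2\sigma_1+m\,,
\]
which is a contradiction.

Thus $T(\check\mu)$ is an indecomposable injective object in the category of modules whose
composition factors are labelled by $\pi$. Let $L(\omega)$ be its socle. Then
$d_{\beta,\check\mu}=[W(\beta):L(\omega)]$ for $\beta\in\pi$. Decomposition numbers do not
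decrease on passing from characteristic $0$ to characteristic $p$, so
$d_{\overline\mu,\check\mu}\ge1$ by (\ref{LEC}). Hence $\omega=\overline\nu$ for a partition
$\nu\le\mu$. The map $\mu\mapsto\check\mu$ is injective by (\ref{LEC}), and an injective
module is determined by its socle, so $\mu\mapsto\nu$ is injective. Since $\nu\le\mu$, it is
the identity.
\cqfd

\begin{corollary}
For every $\kk$ and every root of unity $v\in\kk$, the decomposition matrix of $\Sch_m(v)$ is
a submatrix of that of $H_M(v)$ for some $M\le\min(p,\,5m/2)\,m^3$.
\end{corollary}
\Proof
If $n>m$, all partitions of $m$ are $n$-regular and we can take $M=m$. Let $n\le m$ and $r=m$.
If $p\ge5m/2$, Proposition~\ref{P4} applies, with $M=m+(n-1)m(m-1)\le m^3$. Otherwise we use
Theorem~\ref{TH1} with the least $N=np^s$ greater than $m$. Then $N\le pm$ and
$M\le Nm^2\le pm^3$.
\cqfd

Example~\ref{EX} shows that Proposition~\ref{P4} fails for $p=m/n$. We do not know whether the
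condition $p>m/n$ is sufficient. Nor do we know whether, for fixed $n$ and $p$, the rank $M$ can
be made quadratic in $m$, as it is in \cite{Erd} and \cite{Le}.

\end{document}
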